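# Optimal noise detection for a discretely observed diffusion with unknown coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether observation noise can be detected when nothing is known about the latent diffusion. In dimension one we construct a test whose level is guaranteed at every sample size $n$ and every step $h$ for all diffusions, with no ergodicity, smoothness or moment condition. Its power against a noisy ergodic diffusion nevertheless attains the asymptotic Neyman–Pearson envelope, which we identify at noise variances of order $h/\sqrt n$. No balance condition such as $nh^2\to0$ is needed. In dimension two or more the opposite holds: a test that is valid for all smooth ergodic diffusions has no power, however large the noise is. For periodic coefficients with known bounds on their derivatives, detection becomes possible again, and the minimax boundary is $h/\sqrt n$ in every dimension.

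## 1 Introduction

Let $X$ be a $d$-dimensional diffusion driven by a Wiener process $w$,

$$dX_t=b(X_t)\,dt+a(X_t)\,dw_t,\qquad c:=aa^T,\tag{1}$$

and suppose that it is recorded as

$$Y_{ih}=X_{ih}+\Lambda^{1/2}\varepsilon_i,\qquad i=0,\dots,n.\tag{2}$$

The $\varepsilon_i$ are i.i.d., centred, have identity covariance and are independent of $X$. Our subject is the test of $H_0:\Lambda=0$ against $H_1:\Lambda\ne0$ when $b$, $a$ and the noise law are unknown. The answer decides whether estimators designed for noiseless data may be used, or whether slower noise-robust ones are required.

Nakakita and Uchida [17] proposed a nonparametric test for ergodic $X$. They obtained its limiting null distribution for each fixed smooth diffusion under the balance condition $nh^2\to0$, and consistency against fixed noise. Three questions remain. How small a noise can be detected, and with what power? Can the balance condition be removed? Can a rejection be trusted if the coefficients are really unknown? The last question matters because fine structure in $b$ and $a$ makes successive increments negatively correlated, just as noise does.

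On a fixed time interval, noise tests were developed by Awartani, Corradi and Distaso [4] and by Aït-Sahalia and Xiu [3], who also study local power. For Brownian motion with Gaussian noise the problem reduces to testing an MA(1) coefficient. The scale $h/\sqrt n$ and the role of the first autocovariance are classical in that case; see Gloter and Jacod [10] for the likelihood theory of Gaussian models. Aït-Sahalia, Fan and Jiang [2] test the Markov property for smooth mixing processes. Aït-Sahalia [1] uses the total positivity of scalar diffusions [13] to distinguish them from jump processes. The level guarantees of the tests in [2, 3, 4, 17] are asymptotic and need regularity under the null hypothesis.

We prove the following results.

1. For $d=1$ there is a test with level at most $\alpha$ for every diffusion, every $n$ and every $h$ (Theorem 3.1.1).
2. Against a smooth ergodic diffusion with invariant law $\nu_0$, its power is
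$$\Phi\Big(\frac{\sqrt n\,\Lambda}{h}\sqrt{\nu_0(c^{-2})}-z_\alpha\Big)+o(1),$$
uniformly for bounded $\Lambda$. Here $h$ may tend to zero arbitrarily slowly (Theorem 3.1.2).
3. No test does better, even if $b$ and the noise law are known and $c$ is known up to an additive constant (Theorem 3.1.3).
4. For $d\ge2$, a test valid for all smooth ergodic diffusions has power at most its level (Theorem 3.2.1).
5. For periodic coefficients with known smoothness bounds, the minimax boundary is $\operatorname{tr}\Lambda\asymp h/\sqrt n$ in every dimension, with no relation between $n$ and $h$ (Theorem 3.2.2).

Several ideas come from elsewhere. Hore, Soloff, Barber and Samworth [12] showed that stochastic monotonicity permits finite-sample tests of conditional independence for i.i.d. data. Their swapping argument does not apply to one trajectory, where each response is also the next conditioning variable. We use predictable weights instead, in the spirit of defensive forecasting [20] and online debiasing [8]. We balance the weights by a version of the Haar strategy of Dwivedi, Feldheim, Gurel-Gurevich and Ramdas [9]. Exact level is obtained by replicating a Gaussian test with a martingale, as in Shafer and Vovk [18] and Koning and van Meer [14]. The impossibility theorem parallels that of Shah and Peters [19]. It uses the flexibility of volume-preserving maps for $d\ge2$, familiar from Brenier and Gangbo [5].

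Section 2 defines the weights and lists the assumptions. Section 3 states the results, Section 4 gives examples and Section 5 concludes. All proofs are in Section 6.

## 2 Balanced weights, notations and assumptions

### 2.1 Balanced weights

Let $d=1$, $n\ge2$, $h>0$ and $U_i=Y_{ih}/\sqrt h$. The natural statistic is a sum of terms $W_i(U_{i+1}-U_i)$, with $W_i$ proportional to $U_{i-1}-U_i$. Under $H_0$ its compensator is $\sum W_im(U_i)$ for an unknown function $m$. In dimension one, $m$ automatically has locally bounded variation. We therefore perturb the weights, using only the past, so that they nearly sum to zero over every interval of the state space.

Put

$$M=\lceil 6+\log\log(e+1/h)\rceil,\qquad L=\lceil3\log_2n\rceil,\qquad q=\lceil h^{-1/2}\rceil .$$

The *cells* are the intervals $[kL^{-3},(k+1)L^{-3})$, $k\in\mathbf Z$, contained in $[-M/\sqrt h,M/\sqrt h]$. Let $N$ be their number. Bisect each cell $L$ times. The intervals of generations $0,\dots,L-1$ are *nodes*, and those of generation $L$ are *leaves*. For a node $J$, let $\chi_J$ be $1$ on its left half, $-1$ on its right half and $0$ elsewhere.

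Let $\hat c_i=q^{-1}\sum_{j=i-q+1}^i(U_j-U_{j-1})^2$ for $i\ge q$, and $\hat c_i=1$ for $i<q$. Set

$$v_i=(\hat c_i\vee M^{-1})^{-2},\qquad \hat\theta_i=M\wedge\Big\{v_i\Big(M^{-1}\vee\frac1{i+1}\sum_{j=0}^iv_j\Big)^{-1/2}\Big\}.$$

A step $i\in\{1,\dots,n-1\}$ is *active* if $U_i$ lies in a cell whose left endpoint $\bar U_i$ satisfies $|\bar U_i-U_{i-1}|\le M$. At an inactive step put $V_i=W_i=0$. At an active step put

$$V_i=\hat\theta_{i-1}(U_{i-1}-\bar U_i),\qquad W_i=V_i-F_i(U_i)-G_i(U_i).\tag{3}$$

The corrections are defined recursively. For cells $I$ and nodes $J$,

$$A_i(I)=\sum_{1\le j<i}W_j\mathbf 1_I(U_j),\qquad B_i(J)=\sum_{1\le j<i}W_j\chi_J(U_j),$$

$$F_i=\frac1L\sum_IA_i(I)\mathbf 1_I,\qquad G_i=\frac1{L^2}\sum_J\operatorname{sgn}(B_i(J))\,\chi_J .$$

We have $|V_i|\le M^2$ and $|G_i|\le1/L$. An active visit to $I$ replaces $A_i(I)/L$ by a convex combination of itself and $V_i-G_i(U_i)$. Hence, for all data,

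$$|F_i|\le M^2+1,\qquad |W_i|\le3M^2.\tag{4}$$

Fix a smooth odd $\psi_0$ with bounded derivatives, such that $0\le\psi_0'\le1$, $|\psi_0|\le2$ and $\psi_0(u)=u$ on $[-1,1]$. Let $\psi(u)=M\psi_0(u/M)$ and define

$$S_k=\frac1{\sqrt n}\sum_{1\le i<k}W_i\,\psi(U_{i+1}-U_i),\qquad \Pi=\frac{8M(ND+2M^2)}{\sqrt n}.$$

Here $D$ is the maximum of $|\sum_{i<k}W_i\mathbf 1_E(U_i)|$ over $k\le n$ and over intervals $E$ contained in a cell. The observable quantity $\Pi$ will bound the compensator of $S$.

### 2.2 Notations and assumptions

We use the following notations.

1. $\Phi$ is the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$ for $\alpha\in(0,1)$.
2. $T=nh$, $\nu_0$ is the invariant law of $X$, and $\nu_0(f)=\int f\,d\nu_0$. Both $h$ and $\Lambda$ may depend on $n$.
3. For $d=1$,
$$\rho=\Lambda/h,\qquad\mathcal I=\nu_0(c^{-2}),\qquad\theta=c^{-2}/\sqrt{\mathcal I},\qquad\mu_n=\rho\sqrt{n\mathcal I}.$$

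For the level in dimension one we assume only the following.

**(M)** $(Y_{ih})_i$ is a time-homogeneous Markov chain on a Borel subset of $\mathbf R$, with arbitrary initial law. Its kernel maps bounded nondecreasing functions to nondecreasing functions.

Every conservative time-homogeneous strong Markov process with continuous paths on an interval satisfies (M). Indeed, two independent copies keep their order until they meet, and can be made to coincide afterwards. Singular coefficients, reflection, stickiness and transience are all allowed.

For the power in dimension one we use the following assumptions.

**(A1)** $b$ and $a$ are smooth, their derivatives of every positive order are bounded, and $0<\inf a\le\sup a<\infty$.

**(A2)** $\limsup_{|x|\to\infty}b(x)\operatorname{sgn}(x)<0$, and $X$ is stationary.

**(A3)** The law of $\varepsilon_0$ is fixed and symmetric, and has all moments. Moreover $\Lambda\le\bar\Lambda$ for a constant $\bar\Lambda$.

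**(AH)** $h\to0$ and $nh\ge(\log n)^{20}$.

The noise need not have a density. Condition (AH) holds for $h=n^{-\gamma}$ with any $\gamma\in(0,1)$, and also for $h=1/\log\log n$.

## 3 Main results

### 3.1 Noise detection in dimension one

Fix $\alpha\in(0,1)$ and put $\kappa=\alpha/M$. The rejection region is $\mathcal R=\mathcal R_1\cup\mathcal R_2\cup\mathcal R_3$.

The first part is an exactly valid version of $\{S_n\ge z_\alpha\}$. Let

$$u(t,s)=\Phi\Big(\frac{s-z}{\sqrt{1+M^{-2}-t}}\Big),$$

with $z$ chosen so that $u(0,0)=\alpha-5\kappa$. With $t_j=jM^{-20}$ and $k_j=\lfloor nt_j\rfloor$, set

$$K_k=u(0,0)+\sum_{0\le j<M^{20}}\partial_su(t_j,S_{k_j})\,(S_{k\wedge k_{j+1}}-S_{k\wedge k_j}),\tag{5}$$

$$\mathcal R_1=\Big\{2M^{21}\Pi\le\kappa,\ \min_{k\le n}K_k\ge-\kappa,\ K_n\ge1-\kappa\Big\}.$$

The other two parts deal with larger noise. Put

$$\mathcal R_2=\{S_n-\Pi\ge6M^4/\sqrt\alpha\}.$$

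The *bins* are the intervals $[kn^{-1/4},(k+1)n^{-1/4})$ contained in $[-h^{-1/2},h^{-1/2}]$. Let $N'$ be their number. For a bin $I$, write $i\in I$ if $1\le i<n$ and $U_i\in I$. Let $n_I$ count these indices, and let a bar with subscript $I$ denote the average over them. With $R_i^\pm=\tanh(U_{i\pm1}-U_i)$, define

$$\Gamma=\sum_I\sum_{i\in I}(R_i^--\bar R_I^-)R_i^+,$$

$$\mathcal R_3=\Big\{\Gamma>\Big((4+8h^{-1/2})\sum_In_I^2\Big)^{1/2}+\frac{\sqrt n\,(1+\sqrt{N'})}\kappa\Big\}.$$

The test depends only on the data, $h$ and $\alpha$.

**Theorem 3.1.1.** *Under (M), $P(\mathcal R)\le\alpha$ for every $n\ge2$ and every $h>0$.*

**Theorem 3.1.2.** *Under (A1)–(A3) and (AH),*

$$\sup_{0\le\Lambda\le\bar\Lambda}\big|P(\mathcal R)-\Phi(\mu_n-z_\alpha)\big|\to0 .$$

In particular, the test is consistent whenever $\sqrt n\,\Lambda/h\to\infty$. The next theorem shows that its local power cannot be improved. Let $P_n$ be the law of the sample (2). Let $Q_n$ be the law of a noiseless sample from the stationary diffusion with drift $b$ and squared diffusion coefficient $c+2\rho$.

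**Theorem 3.1.3.** *Assume (A1)–(A3), $h\to0$, $nh\to\infty$ and $\mu_n\to\mu<\infty$. Every sequence of tests $\phi_n$ with $\limsup Q_n\phi_n\le\alpha$ satisfies*

$$\limsup P_n\phi_n\le\Phi(\mu-z_\alpha).$$

**Remark.** Validity at the single sequence $Q_n$ already forces this bound. Validity for all scalar diffusions therefore costs no asymptotic power. Noise adds $2\Lambda/h$ to the mean of $(U_{i+1}-U_i)^2$. Thus it becomes detectable at the same order at which it begins to bias the $\sqrt n$-consistent estimators based on squared increments.

### 3.2 Noise detection in higher dimensions

Let $\mathscr S$ be the group of smooth volume-preserving diffeomorphisms $\Psi$ of $\mathbf R^d$ such that $\Psi-\mathrm{id}$ and $\Psi^{-1}-\mathrm{id}$ are bounded together with all their derivatives. By Itô's formula, $\Psi(X)$ is a diffusion whenever $X$ is. It inherits smoothness, linear growth, uniform ellipticity, stationarity, reversibility and moment bounds, and it has exactly the same mixing coefficients.

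**Theorem 3.2.1.** *Let $d\ge2$. Suppose that $X$ has transition densities and that $\varepsilon_0$ has independent components. For every $n$, $h$, $\Lambda$ and every test $\phi$,*

$$E\,\phi(Y_0,\dots,Y_{nh})\le\sup_{\Psi\in\mathscr S}E\,\phi\big(\Psi(X_0),\dots,\Psi(X_{nh})\big).$$

**Remark.** Any test that is consistent against one noisy Ornstein–Uhlenbeck process of this kind has size tending to one over smooth ergodic diffusions. This applies to the test of [17], whose level is therefore only pointwise. Assuming a known mixing rate does not help.

Quantitative bounds on the coefficients do help. For $\bar A\ge d(d+2)$, let $\mathcal P(\bar A)$ consist of the models (1)–(2) with the following properties:

- $b$ and the $d\times d$ matrix $a$ are $\mathbf Z^d$-periodic and $C^{d+4}$, and all their partial derivatives of orders $0,\dots,d+4$ have entries bounded by $\bar A$;
- $c\ge\bar A^{-1}I_d$, and $X_0\in[0,1)^d$ has the invariant law of $X$ modulo $\mathbf Z^d$;
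- $E|\varepsilon_0|^4\le\bar A$, and $\Lambda$ is any positive semi-definite matrix.

Let $\mathcal H$ be the Sobolev space $H^{d+2}$ of periodic $\mathbf R^d$-valued functions. We use a min–max form of the residual covariance of [19]:

$$\Theta=\inf_{\|f\|_{\mathcal H}\le C_0h}\ \sup_{\|g\|_{\mathcal H}\le C_0h}\ \sum_{i=1}^{n-1}\big(Y_{(i-1)h}-Y_{ih}-g(Y_{ih})\big)^T\big(Y_{(i+1)h}-Y_{ih}-f(Y_{ih})\big).$$

**Theorem 3.2.2.** *Let $d\ge1$ and $\alpha\in(0,1/4)$. There are positive constants $C_0,\dots,C_3,n_0,h_0$, depending only on $d$, $\bar A$ and $\alpha$, such that the following holds for all $n\ge n_0$ and $h\le h_0$.*

*(i) In $\mathcal P(\bar A)$, the event $\{\Theta>C_1h\sqrt n\}$ has probability at most $\alpha$ if $\Lambda=0$, and at least $1-\alpha$ if $\operatorname{tr}\Lambda\ge C_2h/\sqrt n$.*

*(ii) Every test of level $\alpha$ on $\mathcal P(\bar A)$ has power at most $2\alpha$ at some model with $\operatorname{tr}\Lambda=C_3h/\sqrt n$.*

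## 4 Examples

### 4.1 Case of a long observation period

For the stationary solution of $dX_t=-X_t\,dt+dw_t$, successive increments have covariance $-(1-e^{-h})^2/2$. This imitates noise of variance about $h^2/2$, which exceeds $h/\sqrt n$ when $nh^2\to\infty$. The balance condition is thus a real restriction for uncorrected autocovariance statistics. Theorem 3.1.2 shows that the testing problem itself does not need it.

### 4.2 Case of small noise

Let $d=1$ and $nh^2\to0$. Under $H_0$, the statistic of [17] is asymptotically equivalent to

$$-\Big(\frac2{n\,\nu_0(c^2)}\Big)^{1/2}\sum_{i\text{ odd}}(U_i-U_{i-1})(U_{i+1}-U_i).$$

Expansion (14) below and Le Cam's third lemma give it the limiting mean $\mu\{2\nu_0(c^2)\nu_0(c^{-2})\}^{-1/2}$ under local alternatives. This is at most $\mu/\sqrt2$, and can be much smaller when $c$ varies.

In the simulation of [17], the sum of the two coordinates is a scalar Ornstein–Uhlenbeck process with $c=2.42$. For $n=10^6$, $h=6.31\times10^{-5}$ and noise covariance $10^{-7}I_2$, this sum has $\mu_n\approx1.31$. At level $0.05$ the formula above predicts power $0.24$ for their test, and they report $0.257$. The envelope for the same summed data is $0.37$.

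## 5 Conclusion

Whether noise can be detected without knowledge of the coefficients depends on the dimension. On the line, the order of the state space gives both exact validity and asymptotically optimal power. In higher dimensions a diffusion can imitate noise arbitrarily well, and the null hypothesis has to be restricted.

The results have some limits. The tuning in Section 3.1 is chosen to keep the proofs short, and it makes the test very conservative at ordinary sample sizes. The exponent in (AH) is not optimised, and we do not know whether $nh\to\infty$ suffices for Theorem 3.1.2. For $d\ge2$ we obtain the optimal rate for periodic coefficients, but not the optimal constant.

## 6 Proofs

Until Section 6.6 we take $d=1$ and use the following conventions.

1. $Z_i=X_{ih}/\sqrt h$ and $e_i=\sqrt\rho\,\varepsilon_i$, so that $U_i=Z_i+e_i$. We write $Z_1^x$ for $Z_1$ started from $Z_0=x$, and $e$ for an independent copy of $e_0$.
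2. $\gamma_i=(w_{ih}-w_{(i-1)h})/\sqrt h$. The $\sigma$-field $\mathcal G_i$ is generated by $X_0$, $(w_t)_{t\le ih}$ and $e_0,\dots,e_i$.
3. Constants $C$ may depend on $b$, $a$, $\alpha$, $\bar\Lambda$ and the noise law. Asymptotic estimates are meant for large $n$.
4. A sequence $\eta_n$ is *negligible* if $M^k\eta_n\to0$ in probability for every $k$. Under (AH), all positive powers of $h$, $1/L$ and $1/T$ are negligible.
5. For arrays, $\eta_i\approx\eta_i'$ means that $n^{-1}\sum_iE|\eta_i-\eta_i'|^2$ is negligible. Conditional expectation preserves this relation. The arrays to which we apply it have $L^p$ norms at most $C(p)M^C$ for every $p$, so Hölder's inequality allows such relations to be multiplied.

### 6.1 Ergodicity and transition densities

Assume (A1) and (A2). The following standard facts hold for $h\le1$, and they hold uniformly when $c$ is replaced by $c+2r$ with $r\in[0,1]$.

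The invariant density is proportional to $c^{-1}\exp\int2b/c$. It is bounded and positive, and has exponentially decaying tails. The process is reversible, and has a spectral gap by the weighted Hardy criterion [16]. For bounded $f$, the spectral theorem gives

$$0\le\operatorname{Cov}(f(X_0),f(X_{s+t}))\le \exp(-t/C)\operatorname{Cov}(f(X_0),f(X_s)),\tag{6}$$

and consequently

$$\Big\|\frac1k\sum_{i<k}f(X_{ih})-\nu_0(f)\Big\|_2\le\frac{C\|f\|_\infty}{\sqrt{kh}} .\tag{7}$$

For Lipschitz drift and a bounded, uniformly elliptic, Lipschitz diffusion coefficient, the transition density of $X$ at time $t\le1$ is at most $Ct^{-1/2}$ [7, Theorem 1.1].

The moment bounds for stochastic flows [15] give $\partial_xZ_1^x>0$ and, for every $p$,

$$\begin{aligned}\|\partial_xZ_1^x-1\|_p+\|\partial_x^2Z_1^x\|_p+\|\partial_x^3Z_1^x\|_p&\le C(p)\sqrt h,\\ \|Z_1^x-x-a(\sqrt hx)\gamma_1\|_p&\le C(p)\sqrt h\,(1+|\sqrt hx|).\end{aligned}\tag{8}$$

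Let $p^r(x,y)$ be the density of $Z_1^x$ when the squared diffusion coefficient is $c+2r$, and let $p=p^0$.

**Lemma 6.1.1.** *With $\xi=\sqrt hx$ and $\delta=y-x$,*

$$\log p^r(x,y)=-\frac12\log\big(2\pi(c(\xi)+2r)\big)-\frac{\delta^2}{2(c(\xi)+2r)}+\sqrt h\,\mathcal E_h(\xi,\delta,r).$$

*The function $\mathcal E_h$ and each of its partial derivatives are bounded by a polynomial in $|\xi|+|\delta|$, uniformly in $h\le1$ and $r\in[0,1]$.*

*Proof.* Write $a$ for $\sqrt{c+2r}$, and put

$$\xi'=\xi+\sqrt h\,\delta,\qquad\Omega(\xi)=\int_0^\xi\frac1a,\qquad\beta=\frac ba-\frac{a'}2,\qquad\mathcal V=\tfrac12(\beta^2+a\beta')\circ\Omega^{-1}.$$

The Lamperti transform and Girsanov's theorem give the representation [6]

$$p^r(x,y)=\frac{\mathcal Z}{\sqrt{2\pi}\,a(\xi')}\exp\Big(-\frac{(\Omega(\xi')-\Omega(\xi))^2}{2h}+\int_\xi^{\xi'}\frac\beta a\Big),$$

$$\mathcal Z=E\exp\Big(-h\int_0^1\mathcal V\big((1-s)\Omega(\xi)+s\Omega(\xi')+\sqrt h\,\mathsf b_s\big)\,ds\Big),$$

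where $\mathsf b$ is a standard Brownian bridge. We have $(\Omega(\xi')-\Omega(\xi))/\sqrt h=\delta\int_0^1a(\xi+s\sqrt h\delta)^{-1}ds$. Taylor's formula therefore handles every factor except $\mathcal Z$.

Since $|a\beta'|\le C(1+|\beta|)$, we have $\mathcal V\ge-C$. Also $\mathcal V$ and its derivatives, including those in $r$, grow polynomially. Together with Jensen's inequality, this gives $|\log\mathcal Z|\le Ch(1+|\xi|+|\delta|)^C$.

Let $\tilde E$ denote expectation under the bridge law tilted by the integrand of $\mathcal Z$. Then $\tilde E\exp\|\mathsf b\|_\infty\le C/\mathcal Z$. Hence $\tilde E\|\mathsf b\|_\infty^k\le C(k)(1+|\log\mathcal Z|)^k$ for all $k$. Each derivative of $\log\mathcal Z$ is a polynomial, without constant term, in $\tilde E$-expectations of products of derivatives of the exponent. It is therefore at most $h$ times a polynomial in $|\xi|+|\delta|$. ∎

In particular, let $|\sqrt hx|\le3M$ and $|y-x|\le3M$. Then $p(x,y)$ equals the $N(x,c(\sqrt hx))$ density times $1+O(\sqrt hM^C)$, and

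$$\partial_y\log p(x,y)=\frac{x-y}{c(\sqrt hx)}+O(\sqrt hM^C),\qquad|\partial_y^jp|\le M^Cp\quad(j\le3).\tag{9}$$

### 6.2 Characteristics of balanced weights

**Lemma 6.2.1.** *Let $\mathsf P$ be a kernel as in (M), and let $f$ be bounded, nondecreasing and $1$-Lipschitz. Put $m(x)=\int f(y-x)\,\mathsf P(x,dy)$. On an interval of length $\ell$, the total variation of $m$ is at most $2\|f\|_\infty+2\ell$. If $f=\psi$, then for all data in the state space of $\mathsf P$,*

$$\max_{k\le n}\frac1{\sqrt n}\Big|\sum_{i<k}W_im(U_i)\Big|\le\Pi .$$

*Proof.* For $x<x'$, monotonicity and the Lipschitz property give

$$m(x')\ge\int f(y-x')\,\mathsf P(x,dy)\ge m(x)-(x'-x).$$

The negative variation of $m$ is thus at most $\ell$, which proves the first claim.

Now order the observations within one cell and sum by parts. The contribution of that cell is at most $D$ times the sum of $\sup|m|$ and the variation of $m$ on the cell. This is at most $D(6M+2)\le8MD$. Summing over the $N$ cells proves the second claim. ∎

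For the rest of Sections 6.2 and 6.3, assume (A1)–(A3), (AH) and $\rho\le n^{-1/10}$. We condition each $\varepsilon_i$ on $|\varepsilon_i|\le n^{1/20}$. By (A3), this changes the law of the sample by $o(1)$ in total variation, and the noise variance by a factor $1+O(1/n)$. It preserves symmetry and the moment bounds. We may thus assume $|e_i|\le1$.

**Lemma 6.2.2.** *$\Pi$ is negligible.*

*Proof.* Fix a node $J$ in a cell $I$, and condition on $\mathcal G_{i-1}$. Then $W_i=\omega_i(U_i)$ for a known function $\omega_i$. Either $\omega_i=0$ on $I$, or step $i$ is active whenever $U_i\in I$. Consider the second case.

The terms of (3) coming from $V_i$, from $F_i$ and from strict ancestors of $J$ are constant on $J$. The Haar functions of strict descendants of $J$ are orthogonal to $\chi_J$. Hence

$$\int\omega_i\chi_J\,dy=-L^{-2}\operatorname{sgn}(B_i(J))\,|J|.$$

The conditional density of $U_i$ is $y\mapsto E_e\,p(Z_{i-1},y-e)$. By (9), it is constant on $I$ up to a factor $1+O(M^CL^{-3})$. Therefore

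$$E[W_i\chi_J(U_i)\mid\mathcal G_{i-1}]=P(U_i\in J\mid\mathcal G_{i-1})\big\{-L^{-2}\operatorname{sgn}B_i(J)+O(M^CL^{-3})\big\}.$$

Use (4) and the bound $\exp(x)\le1+x+x^2$ for $|x|\le1$. In both cases we obtain

$$E[\exp(L^{-3}B_{i+1}(J))\mid\mathcal G_{i-1}]\le\exp(L^{-3}B_i(J))\quad\text{on }\{B_i(J)>0\}.$$

On $\{B_i(J)\le0\}$ the left side is at most $2$. Thus $E\exp(L^{-3}B_k(J))\le2n$, and the same holds for $-B_k(J)$. It follows that $P(|B_k(J)|>L^5)\le4n\exp(-L^2)$. The number of pairs $(k,J)$ is polynomial in $n$. So $\max_{k,J}|B_k(J)|\le L^5$ with probability tending to one.

The conditional density of each $U_i$ is at most $C$, and leaves have length at most $n^{-3}$. The probability that two observations share a leaf is therefore $O(1/n)$.

Consider a subinterval of a cell that is a union of leaves. Its Haar expansion has at most two nonzero terms per generation, and all coefficients are bounded by one. A general subinterval differs from such a union within two leaves. With probability tending to one, therefore,

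$$D\le L(M^2+1)+2L\cdot L^5+6M^2\le3L^6.$$

Since $N\le2ML^3/\sqrt h$, we get $\Pi\le CM^3L^9/\sqrt T\le CM^3/L$. ∎

**Lemma 6.2.3.** $W_i\approx-(\theta a)(X_{(i-1)h})\,\gamma_i$.

*Proof.* **(Step 1)** We first prove the claim for $V_i$. By (8), $U_i-U_{i-1}=a(X_{(i-1)h})\gamma_i+O(\sqrt h+\sqrt\rho)$ in every $L^p$. For $i\ge q$ this gives

$$\|\hat c_i-c(X_{ih})\|_2\le C(q^{-1/2}+\sqrt{qh}+\sqrt\rho).$$

By (7), the averages $(i+1)^{-1}\sum_{j\le i}v_j$ then differ from $\mathcal I$ negligibly in $L^2$, uniformly for $i\ge n/\sqrt T$. The maps defining $v_i$ and $\hat\theta_i$ have Lipschitz constants at most $M^C$. Hence $\hat\theta_i\approx\theta(X_{ih})$. The moment bounds show that a step is inactive with negligible probability. Thus $V_i\approx-(\theta a)(X_{(i-1)h})\gamma_i$.

**(Step 2)** Let $f_i=F_i(U_i)$ at active steps and $f_i=0$ otherwise. As $|G_i|\le1/L$, it remains to prove $f_i\approx0$. Telescoping gives

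$$0\le\sum_IA_n(I)^2=\sum_i(2Lf_iW_i+W_i^2).$$

Substituting (3) and using (4), we get

$$\frac1n\sum_if_i^2\le\frac1n\sum_iF_i(U_i)V_i+\frac{CM^4}L.\tag{10}$$

Fix $k$ and let $l=M^{2k}$. The first $l$ terms of the sum are negligible. For $i>l$, the function $F_{i-l+1}$ is $\mathcal G_{i-l}$-measurable and differs from $F_i$ by at most $3M^2l/L$. Also $V_i\approx-\theta(X_{(i-l)h})(Z_i-Z_{i-1})$. It therefore suffices to bound

$$E\big[F_{i-l+1}(Z_i+e_i)(Z_i-Z_{i-1})\mid\mathcal G_{i-l}\big]\quad\text{on }\{|X_{(i-l)h}|\le M\}.$$

Compare the last $l$ increments of $Z$ with i.i.d. $N(0,c(X_{(i-l)h}))$ variables. On $[-M,M]^l$, Lemma 6.1.1 shows that the ratio of the joint densities is $1+O(\sqrt hM^{C(k)})$. The complement has negligible mass under both laws by (8). By the Cauchy–Schwarz inequality, we may replace the increments by the Gaussian ones at negligible cost.

For the Gaussian increments, the conditional mean of the last one given their sum $\Sigma$ is $\Sigma/l$. The expectation is then at most $(M^2+1)E|\Sigma|/l\le CM^{2-k}$ in absolute value. Since $k$ is arbitrary, (10) gives $f_i\approx0$. ∎

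### 6.3 Gaussian approximation

**Proposition 6.3.1.** *There is a Brownian motion $\mathbb W$, depending on $n$, such that*

$$(1+\mu_n)^{-1}\max_{k\le n}\big|S_k-\mathbb W_{k/n}-\mu_nk/n\big|$$

*is negligible.*

*Proof.* Put $g(x,y)=E\psi(Z_1^x+e-y)$. Then $E[\psi(U_{i+1}-U_i)\mid\mathcal G_i]=g(Z_i,U_i)$. Split the $i$th summand of $\sqrt nS_k$ as

$$W_ig(U_i,U_i)+W_i\{\psi(U_{i+1}-U_i)-g(Z_i,U_i)\}+\zeta_i,$$

where $\zeta_i=W_i\{g(Z_i,U_i)-g(U_i,U_i)\}$.

**(Step 1)** The law of $Z_1^x+e$ is stochastically monotone in $x$. By Lemma 6.2.1, the first terms contribute at most $\Pi$ to $S_k$, and this is negligible by Lemma 6.2.2. This is the step that removes the balance condition.

**(Step 2)** The second terms are martingale differences. By (8) and Lemma 6.2.3, they are $\approx-(\theta c)(X_{(i-1)h})\gamma_i\gamma_{i+1}$. Doob's inequality shows that their normalised partial sums differ negligibly, uniformly in $k$, from

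$$\mathcal N_k=-\frac1{\sqrt n}\sum_{i<k}(\theta c)(X_{(i-1)h})\gamma_i\gamma_{i+1}.$$

This is the value at time $kh$ of a stochastic integral against $w$. Its bracket is $n^{-1}\sum_{i<k}(\theta c)^2(X_{(i-1)h})\gamma_i^2$. Since $\nu_0(\theta^2c^2)=1$, (7) shows that the bracket is $k/n+O(T^{-1/2})$ in $L^2$.

Apply this at $\lceil T^{1/4}\rceil$ equally spaced values of $k$ and use monotonicity. The error in the bracket is then negligible uniformly in $k$. The Dambis–Dubins–Schwarz theorem and the Hölder continuity of Brownian motion now give a $\mathbb W$ for which $\max_k|\mathcal N_k-\mathbb W_{k/n}|$ is negligible.

**(Step 3)** By (8), the first three derivatives of $g$ in its first argument are bounded. Hence $|\zeta_i|\le CM^2|e_i|$. By Doob's inequality, replacing $\zeta_i$ by $E[\zeta_i\mid\mathcal G_{i-1}]$ changes $S$ uniformly by $O_P(M^2\sqrt\rho)$.

Write $x=Z_{i-1}$ and $W_i=\omega_i(U_i)$. Taking $U_i$ as the variable of integration,

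$$E[\zeta_i\mid\mathcal G_{i-1}]=\int\omega_i(y)\,E_e\big[p(x,y-e)\{g(y-e,y)-g(y,y)\}\big]\,dy .$$

On the support of $\omega_i$ we have $|\sqrt hy|\le M$ and $|y-x|\le M+2$. Taylor's formula in $e$ and (9) show that the inner expectation equals

$$E[e^2]\Big\{\partial_yp(x,y)\,\partial_1g(y,y)+\tfrac12p(x,y)\,\partial_1^2g(y,y)\Big\}+O(\rho^{3/2}M^C).$$

No regularity of $\omega_i$ is used here.

On $[-M,M]$ we have $\psi'=1$ and $\psi''=0$. So (8) shows that $\partial_1g(y,y)-1$ and $\partial_1^2g(y,y)$ are negligible, uniformly for $|\sqrt hy|\le M$. Next use (9) for $\partial_yp$. Finally replace $p(x,y)$ by the conditional density of $U_i$, from which it differs by $O(\sqrt\rho M^C)$. We obtain $E[\zeta_i\mid\mathcal G_{i-1}]=\rho\tau_i$, where

$$\tau_i\approx\frac{E[W_i(Z_{i-1}-U_i)\mid\mathcal G_{i-1}]}{c(X_{(i-1)h})}\approx\theta(X_{(i-1)h}).$$

The last relation follows from Lemma 6.2.3 and (8).

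Since $\nu_0(\theta)=\sqrt{\mathcal I}$, the argument of Step 2 shows that $n^{-1}\sum_{i<k}\tau_i-\sqrt{\mathcal I}\,k/n$ is negligible uniformly in $k$. Multiplying by $\sqrt n\rho$ completes the proof. ∎

### 6.4 Evaluations for large noise

We use one elementary bound twice. Let $\eta_i$ be martingale differences with conditional variances at most one. Let $U_i$ and $x_i$ be predictable for them, with $|x_i|\le1$. Then

$$E\Big|\sum_I\sum_{i\in I}(x_i-\bar x_I)\eta_i\Big|\le\sqrt n+\sum_IE\Big|\sum_{i\in I}\eta_i\Big|\le\sqrt n+\sum_I\sqrt{En_I}\le\sqrt n\,(1+\sqrt{N'}).\tag{11}$$

The same bound holds with time reversed.

**Proposition 6.4.1.** *Under (A1)–(A3) and (AH), if $\rho>n^{-1/10}$, then $P(\mathcal R_3)\to1$.*

*Proof.* **(Step 1)** Put $g(x,y)=E\tanh(Z_1^x+e-y)$ and $g_i=g(Z_i,U_i)$. The conditional mean of $R_i^+$ given $(Z_j,e_j)_{j\le i}$ is $g_i$. By reversibility, the conditional mean of $R_i^-$ given $(Z_j,e_j)_{j\ge i}$ is also $g_i$. Now

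$$\Gamma=\sum_I\sum_{i\in I}\Big\{(g_i-\bar g_I)^2+(R_i^--\bar R_I^-)(R_i^+-g_i)+(g_i-\bar g_I)(R_i^--g_i)\Big\}.$$

Since $N'\le2n^{3/4}$, applying (11) in both time directions gives

$$\Gamma=\sum_I\sum_{i\in I}(g_i-\bar g_I)^2+O_P(n^{7/8}).\tag{12}$$

**(Step 2)** Choose $s_0>0$ such that both $P(|\varepsilon_0|\ge s_0)$ and $P(|\varepsilon_0|\le s_0)$ are positive, and let $r=s_0\sqrt\rho$. For bounded $|\sqrt hx|$, (8) shows that $\partial_xZ_1^x\ge1/2$ and $|Z_1^x-x|\le C$ hold together with probability at least $1/2$. Hence $\partial_1g(x,y)\ge C^{-1}P(|x+e-y|\le1)$. Integrating over $x\in[y-r,y+r]$ and restricting to $|e|\le r$ gives

$$g(y+r,y)-g(y-r,y)\ge C^{-1}(\sqrt\rho\wedge1),\qquad|y|\le h^{-1/2}.$$

The function $g$ is Lipschitz, and it is nondecreasing in its first argument. Bins have length $n^{-1/4}=o(\sqrt\rho\wedge1)$. So if $i,j\in I$, $\varepsilon_i\le-s_0$ and $\varepsilon_j\ge s_0$, then $g_i-g_j\ge C^{-1}(\sqrt\rho\wedge1)$. With $n_I^\pm=\#\{i\in I:\pm\varepsilon_i\ge s_0\}$, this yields

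$$\sum_{i\in I}(g_i-\bar g_I)^2\ge C^{-1}(\rho\wedge1)\,(n_I^+\wedge n_I^-).\tag{13}$$

**(Step 3)** Let $\ell=n^{-1/4}\sqrt h$, so that $N'\asymp1/\ell$ and $n\ell\to\infty$. The invariant density is bounded above and locally bounded below. Hence $En_I^\pm\asymp n\ell$ uniformly in $I$.

The covariance of two distinct indicators in $n_I^\pm$, at time distance $t$, has the form $\operatorname{Cov}(f(X_0),f(X_t))$ with $f\ge0$ and $\int f\,dx\le\ell$. The density bound makes it at most $C\ell^2t^{-1/2}$ for $t\le1$. By (6) it is at most $C\ell^2\exp(-t/C)$ for $t>1$. Thus

$$\operatorname{Var}n_I^\pm\le C(n\ell)^2\Big(\frac1{n\ell}+\frac1T\Big)=o\big((n\ell)^2\big).$$

The same estimates hold for $n_I$.

It follows that $\sum_I(n_I^+\wedge n_I^-)\ge n/C$ with probability tending to one, and that $\sum_In_I^2=O_P(n^2\ell)$. The threshold in $\mathcal R_3$ is therefore $O_P(Mn^{7/8})$. By (12) and (13), $\Gamma\ge n^{9/10}/C$ with probability tending to one. ∎

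### 6.5 Proofs of results in Section 3.1

*Proof of Theorem 3.1.1.* We work in the filtration of the observations. Let $m(U_i)$ be the conditional mean of $\psi(U_{i+1}-U_i)$. Then

$$\mathcal M_k=S_k-\frac1{\sqrt n}\sum_{i<k}W_im(U_i)$$

is a martingale. Lemma 6.2.1 gives $|S_k-\mathcal M_k|\le\Pi$. By (4), the increments of $\mathcal M$ are bounded by $12M^3/\sqrt n$, and $E\mathcal M_n^2\le36M^6$. Chebyshev's inequality gives $P(\mathcal R_2)\le\kappa$.

Define $\tilde K$ by (5), with the same coefficients $\partial_su(t_j,S_{k_j})$ but with the increments of $\mathcal M$. It is a martingale. Since $|\partial_su|\le M$, we have $|K_k-\tilde K_k|\le2M^{21}\Pi$.

We may suppose that $\mathcal R_1$ is not empty. As $\Pi\ge16M^3/\sqrt n$, this forces $32M^{24}/\sqrt n\le\kappa$. All increments of $\tilde K$ are then bounded by $\kappa$. Stop $\tilde K$ when it first falls below $-2\kappa$, and add $3\kappa$. The result is a nonnegative martingale with initial value $\alpha-2\kappa$. On $\mathcal R_1$ it is never stopped, and its final value is at least one. Hence $P(\mathcal R_1)\le\alpha-2\kappa$.

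For $\mathcal R_3$, write $R_i^+=m_1(U_i)+\eta_i$ with martingale differences $\eta_i$. Let $o_I\le2$ be the oscillation of $m_1$ on the bin $I$. Lemma 6.2.1 with $f=\tanh$ gives $\sum_Io_I\le2+4h^{-1/2}$. The contribution of $m_1$ to $\Gamma$ is therefore at most

$$\sum_In_Io_I\le\Big((4+8h^{-1/2})\sum_In_I^2\Big)^{1/2}.$$

By (11) and Markov's inequality, $P(\mathcal R_3)\le\kappa$. The three bounds sum to $\alpha$. ∎

*Proof of Theorem 3.1.2.* It suffices to consider an arbitrary sequence $\Lambda\in[0,\bar\Lambda]$. Passing to subsequences, we may assume that $\mu_n\to\mu\in[0,\infty]$ and that one of the following three cases holds for all $n$.

If $\rho>n^{-1/10}$, then $\mu=\infty$ and Proposition 6.4.1 applies.

If $\rho\le n^{-1/10}$ and $\mu_n>M^5$, then Proposition 6.3.1 and Lemma 6.2.2 give $S_n-\Pi=\mu_n(1+o_P(1))$. Hence $P(\mathcal R_2)\to1$.

Finally let $\mu_n\le M^5$, which implies $\rho\le n^{-1/10}$. Put $\hat S_t=\mathbb W_t+\mu_nt$. Since $u$ solves the backward heat equation, Itô's formula gives

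$$u(t,\hat S_t)=u(0,0)+\int_0^t\partial_su(v,\hat S_v)\,d\hat S_v.$$

We have $|\partial_s^2u|\le CM^2$ and $|\partial_t\partial_su|\le CM^3$. Freezing the integrand at the times $t_j$ therefore changes it by $O(M^{-8})$ in $L^2$. It changes the integral uniformly by $O_P((1+\mu_n)M^{-8})=O_P(M^{-3})$.

The frozen integral is a sum of $M^{20}$ terms. By Proposition 6.3.1, we may replace $\hat S$ by $S$ in them at negligible cost. Thus

$$\max_{k\le n}|K_k-u(k/n,\hat S_{k/n})|=o_P(\kappa).$$

Since $u\ge0$ and $\Pi$ is negligible, the first two conditions in $\mathcal R_1$ hold with probability tending to one. On $\{\hat S_1\ge z+M^{-1/2}\}$ we have $u(1,\hat S_1)\ge\Phi(\sqrt M)\ge1-\kappa/2$. As $z\to z_\alpha$, we conclude that $\liminf P(\mathcal R_1)\ge\Phi(\mu-z_\alpha)$.

For finite $\mu$, the matching upper bound follows from Theorems 3.1.1 and 3.1.3. ∎

*Proof of Theorem 3.1.3.* Here $\rho=O(n^{-1/2})$. Fix a small $\epsilon>0$. As in Section 6.2, we may assume $|\varepsilon_i|\le n^\epsilon$. Let $\lambda$ be the law of $e_i$.

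Call a pair $(x,y)$ *good* if $|\sqrt hx|\le n^\epsilon$ and $|y-x|\le n^{2\epsilon}$. Under $Q_n$, all pairs $(U_i,U_{i+1})$ are good with probability tending to one. Within distance one of a good pair, Lemma 6.1.1 shows that the derivatives of $\log p^r$ in $(x,y,r)$ of order at most three are $O(n^{C\epsilon})$. The exponent $C$ does not depend on $\epsilon$.

**(Step 1)** Under $P_n$, let $\pi_i$ be the conditional law of $e_i$ given $U_0,\dots,U_i$, and let $q_{i+1}$ be the conditional density of $U_{i+1}$. Bayes' formula gives

$$q_{i+1}(y)=\iint p(U_i-e',y-e)\,\pi_i(de')\lambda(de),$$

$$\pi_i(de)=\frac{\int p(U_{i-1}-e',U_i-e)\,\pi_{i-1}(de')}{q_i(U_i)}\,\lambda(de).$$

All these measures are supported on $|e|\le Cn^{-1/4+\epsilon}$. Let subscripts on $p$ denote partial derivatives. At a good pair,

$$\frac{p(x-e',y-e)}{p(x,y)}=1-\frac{e'p_x+ep_y}p+\frac{e'^2p_{xx}+2e'e\,p_{xy}+e^2p_{yy}}{2p}+O(n^{-3/4+C\epsilon}).$$

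Suppose that $(U_{i-1},U_i)$ is good. In the formula for $\pi_i$, the term linear in $e'$ cancels between numerator and denominator to first order. So, whatever $\pi_{i-1}$ is,

$$\frac{d\pi_i}{d\lambda}(e)=1-e\,\frac{p_y}p(U_{i-1},U_i)+O(n^{-1/2+C\epsilon}).$$

The first two moments of $\pi_i$ are therefore $-\rho\,(p_y/p)(U_{i-1},U_i)$ and $\rho$, up to $O(n^{-3/4+C\epsilon})$.

Suppose that $(U_i,U_{i+1})$ is good as well. Expanding $q_{i+1}$ and $p^\rho$, we obtain

$$\begin{aligned}\eta_i:=\frac{q_{i+1}(U_{i+1})}{p^\rho(U_i,U_{i+1})}-1={}&\rho\,\frac{p_y}p(U_{i-1},U_i)\,\frac{p_x}p(U_i,U_{i+1})\\&+\rho\Big(\frac{p_{xx}+p_{yy}}{2p}-\partial_r\log p^r\big|_{r=0}\Big)(U_i,U_{i+1})+O(n^{-3/4+C\epsilon}).\end{aligned}$$

Choose $\epsilon$ so that the remainder is $O(n^{-2/3})$.

**(Step 2)** We now work under $Q_n$, with $X$ and $\gamma_i$ referring to the noiseless diffusion. Apply Lemma 6.1.1. Each of $p_{xx}/p$, $p_{yy}/p$ and $\partial_r\log p^r|_{r=0}$ equals $\delta^2/c^2-1/c$, up to $\sqrt h$ times a polynomially bounded term. Thus the second line of the expansion cancels to leading order. With the same accuracy, $p_x/p=\delta/c$ and $p_y/p=-\delta/c$.

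Let $\eta_i'=\eta_i$ when both pairs are good, and $\eta_i'=0$ otherwise. By (8) and stationarity,

$$\eta_i'=-\frac{\rho\,\gamma_i\gamma_{i+1}}{c(X_{(i-1)h})}+r_i,\qquad\sum_iEr_i^2\to0 .$$

Both $q_{i+1}$ and $p^\rho(U_i,\cdot)$ integrate to one. When $|\sqrt hU_i|\le n^\epsilon$, (8) shows that both give mass $O(n^{-2})$ to $\{|y-U_i|>n^{2\epsilon}\}$. Hence the conditional mean of $\eta_i'$ given the past is $O(n^{-2})$, and so is that of $r_i$. It follows that $\sum_ir_i\to0$ in probability.

Moreover $\max_i|\eta_i'|\to0$, and $\sum_i\eta_i'^2\to\mu^2$ by (7), both in probability.

The likelihood factor for $U_0$ tends to one, because both laws of $Y_0$ converge to $\nu_0$ in total variation. The factor for $U_1$ tends to one by the Taylor expansion in Step 1. Therefore

$$\log\frac{dP_n}{dQ_n}=-\rho\sum_{i=1}^{n-1}\frac{\gamma_i\gamma_{i+1}}{c(X_{(i-1)h})}-\frac{\mu^2}2+o_{Q_n}(1).\tag{14}$$

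By the martingale central limit theorem, this converges in law to $N(-\mu^2/2,\mu^2)$. The Neyman–Pearson lemma and Le Cam's third lemma give the stated bound. ∎

### 6.6 Proofs of results in Section 3.2

*Proof of Theorem 3.2.1.* Call random vectors $(\xi_0,\dots,\xi_n)$ *diffuse* if $u^T(\xi_i-\xi_j)$ has no atoms whenever $u\ne0$ and $i\ne j$. The sample of $X$ is diffuse, and adding independent noise preserves this property.

Let $(\xi_i)$ be diffuse and $v\in\mathbf R^d$. Let $(\eta_i)$ be i.i.d. real variables independent of $(\xi_i)$. We claim that, for every test $\phi$,

$$E\phi\big((\xi_i+\eta_iv)_i\big)\le\sup_{\Psi\in\mathscr S}E\phi\big((\Psi(\xi_i))_i\big).\tag{15}$$

Since $d\ge2$, there is a unit vector $u$ orthogonal to $v$. For $k\ge3$, choose $\omega_k\in C_c^\infty(0,1)$ equal to one on $[1/k,1-1/k]$. Let $\tau$ be uniform on $[0,1]$, and let $\tilde\eta_j$ be copies of $\eta_0$, all independent of each other and of $(\xi_i)$. Define

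$$f(t)=\sum_{|j|\le k^2}\tilde\eta_j\,\omega_k(kt-\tau-j),\qquad\Psi(x)=x+f(u^Tx)\,v .$$

The inverse of $\Psi$ is $x\mapsto x-f(u^Tx)v$, and its Jacobian determinant is one. Every realisation of $\Psi$ thus belongs to $\mathscr S$.

Consider the event that the numbers $ku^T\xi_i-\tau$ lie in distinct intervals $[j+1/k,j+1-1/k]$ with $|j|\le k^2$. The $u^T\xi_i$ are almost surely distinct, so its probability tends to one as $k\to\infty$. On this event, and given $(\xi_i)$ and $\tau$, the values $f(u^T\xi_i)$ are independent copies of $\eta_0$. Hence $(\Psi(\xi_i))_i$ converges to $(\xi_i+\eta_iv)_i$ in total variation. An average over $\Psi$ is at most the supremum, which proves (15).

Now write $\Lambda^{1/2}\varepsilon_i=\sum_{j=1}^d\varepsilon_i^jv_j$, where the $v_j$ are the columns of $\Lambda^{1/2}$. Apply (15) to remove the last noise component. Apply it again to the resulting tests $\phi\circ\Psi$ to remove the next one, and continue. Since $\mathscr S$ is closed under composition, the theorem follows after $d$ steps. ∎

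*Proof of Theorem 3.2.2.* Constants now depend only on $d$, $\bar A$ and $\alpha$. Write $X_i=X_{ih}$, $Y_i=Y_{ih}$, $e_i=\Lambda^{1/2}\varepsilon_i$ and $\sigma^2=\operatorname{tr}\Lambda$.

**(Step 1)** By the Harnack and Schauder estimates, the invariant density $\nu$ on the torus is bounded below, and bounded in $C^{d+3,1/2}$, uniformly over $\mathcal P(\bar A)$. The reversed process is a diffusion with matrix $c$ and drift $b^*=-b+\nu^{-1}\operatorname{div}(c\nu)$ [11]. Let $\mathsf P_t$ and $\mathsf P_t^*$ be the forward and reversed semigroups. The forward and backward mean increments are

$$m=\int_0^h\mathsf P_tb\,dt,\qquad m^*=\int_0^h\mathsf P_t^*b^*\,dt .$$

The flow estimates [15] give $\|m\|_{\mathcal H},\|m^*\|_{\mathcal H}\le C_0h$ for $h\le1$ and a suitable $C_0$.

The variables

$$\eta_i^+=X_{i+1}-X_i-m(X_i)+e_{i+1},\qquad\eta_i^-=X_{i-1}-X_i-m^*(X_i)+e_{i-1}$$

are forward and backward martingale differences, respectively. The filtrations are those generated by the noise and by the path modulo $\mathbf Z^d$. The conditional second moments are at most $C(h+\sigma^2)$.

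The space $\mathcal H$ embeds in $C^2$, so point evaluations are bounded functionals. Let $\eta_i$ be martingale differences in either time direction, and let $x_i$ be predictable points of the torus. Orthogonality in the dual Hilbert space gives

$$E\sup_{\|f\|_{\mathcal H}\le1}\Big|\sum_if(x_i)^T\eta_i\Big|^2\le C\sum_iE|\eta_i|^2.\tag{16}$$

If $\Lambda=0$, take $f=m$ in the definition of $\Theta$. The second factor becomes $\eta_i^+$. Orthogonality and (16) give $E(\Theta\vee0)\le Ch\sqrt n$. Markov's inequality gives the level for $C_1$ large.

**(Step 2)** For general $\Lambda$, take $g=m^*$ and put $r_i(f)=f(X_i)-f(Y_i)-e_i$. The sum defining $\Theta$ becomes

$$\begin{aligned}&\sum_i\big(\eta_i^-+r_i(m^*)\big)^T\eta_i^++\sum_i(\eta_i^-)^T\big(m(X_i)-e_i-f(Y_i)\big)\\&\qquad+\sum_ir_i(m^*)^T(m-f)(X_i)+\sum_ir_i(m^*)^Tr_i(f).\end{aligned}$$

The first sum is a forward martingale and the second is a backward martingale. By (16), the suprema over $f$ of their absolute values have expectation at most $C\sqrt n(h+\sigma^2)$.

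Given $X$, the $r_i(m^*)$ are independent. Their means are $O(h\sigma^2)$ and their second moments are $O(\sigma^2)$. The means contribute at most $Cnh^2\sigma^2$ to the third sum. By (16), its centred part obeys the same bound as the first two sums.

Since $|r_i(f)+e_i|\le Ch|e_i|$, the fourth sum is at least $(1-Ch)\sum_i|e_i|^2$. The standard deviation of $\sum_i|e_i|^2$ is at most $C\sqrt n\sigma^2$.

For $h\le h_0$ and $n\ge3$ we conclude that

$$\Theta\ge\frac{n\sigma^2}4-\Xi,\qquad E|\Xi|\le C\sqrt n\,(h+\sigma^2).$$

Markov's inequality proves (i) once $n_0$ and $C_2$ are large enough.

**(Step 3)** For (ii), take $b=0$, $a=I_d$, Gaussian noise and $\Lambda=\rho hI_d$, with $\rho=C_3/(d\sqrt n)\le1/4$. Compare this with the noiseless model $b=0$, $a=\sqrt{1+2\rho}\,I_d$.

In the noisy model, $(Y_0,e_0)$ is within $C\sqrt{\rho h}$ in total variation of an independent pair whose first component is uniform on the cube. The increments are centred Gaussian in both models. For each coordinate, their covariance matrix under the alternative is

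$$h(1+2\rho)\Big(I_n-\frac\rho{1+2\rho}H\Big),$$

where $H$ has ones on the two diagonals adjacent to the main one and zeros elsewhere. Under the null hypothesis it is $h(1+2\rho)I_n$.

Since $\|H\|\le2$ and $\operatorname{tr}H^2\le2n$, the Kullback–Leibler divergence between the increments is at most $Cn\rho^2$. By Pinsker's inequality, the two samples are within $C\sqrt{C_3}$ in total variation. Choosing $C_3$ so that this is at most $\alpha$ proves (ii). ∎
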